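\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Main}{Main Result}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\bR}{\overline R}
\newcommand{\bB}{\overline B}

\begin{document}

\title[The Eisenbud-Goto bound for normal toric varieties]{The Eisenbud-Goto bound for normal toric varieties\\ and for varieties with Cohen-Macaulay section ring}
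\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Eisenbud-Goto conjecture for monomially embedded normal projective toric varieties, with arbitrary singularities and of arbitrary degree, whenever the codimension exceeds the dimension. For simplicial ones no condition on the codimension is needed. In characteristic zero the same method proves the conjecture for every variety with Cohen-Macaulay section ring whose codimension is at least an explicit invariant of its singularities. For isolated singularities the condition is again that the codimension exceeds the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$, with the standard grading and irrelevant ideal $S_+$. The \emph{Castelnuovo-Mumford regularity} of a finitely generated graded $S$-module $M$ is
$$
\reg M:=\max\{i+j\mid H^i_{S_+}(M)_j\neq0\}.
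$$
It bounds the degrees of all syzygies of $M$. For coordinate rings of projective varieties the following estimate was proposed in 1984.

\begin{con}[Eisenbud-Goto \cite{EG}]\label{eg}
Let $K$ be algebraically closed and let $R=S/I$, where $I$ is a homogeneous prime ideal containing no linear form. Then $\reg R\leq\deg R-\codim R$.
\end{con}

The inequality is known for Cohen-Macaulay rings \cite{EG} and for curves \cite{GLP}. In characteristic zero it is known for smooth surfaces \cite{La} and for some mildly singular ones \cite{Niu}. McCullough and Peeva \cite{MP} showed that it fails in general, and Han and Kwak \cite{HK} found singular surfaces violating it. The question is now to identify the natural classes for which it holds.

Toric varieties are one of the main candidates, see \cite{Stu,CH}. Let $B$ be a \emph{homogeneous} affine semigroup, that is, $B$ has a grading in which all elements of its Hilbert basis $\hilb(B)$ have degree $1$. We write $G(B)$ for its group, $C(B)$ for its cone, and $\bB:=C(B)\cap G(B)$ for its normalization. The elements of $\bB\setminus B$ are the \emph{holes} of $B$. We call $B$ \emph{very ample} if it has only finitely many holes. This says exactly that the variety $\Proj K[B]$ is normal. The ring $K[B]$ itself has depth $1$ as soon as such a $B$ has a hole.

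Conjecture~\ref{eg} was proved for $K[B]$ in codimension $2$ by Peeva and Sturmfels \cite{PS}. Most other results assume that $B$ is \emph{simplicial}, meaning that $C(B)$ is spanned by linearly independent vectors. Under this assumption, Herzog and Hibi \cite{HH} treated smooth varieties, and Garc\'ia-Marco, Gimenez, and Gonz\'alez-S\'anchez \cite{GGG} treated varieties of dimension at least $3$ with one singular point. Nitsche \cite{Ni} settled the seminormal simplicial case, using a decomposition due to Hoa and St\"uckrad \cite{HS}. Tran \cite{T1,T2} studied the very ample case and proved the conjecture for very ample Fano simplices.

For a projective variety $X$ of positive dimension we put
$$
\nu(X):=\max\{\dim Y+\mult_YX\mid Y\subseteq X\text{ closed and irreducible},\ \dim Y\geq1\},
$$
where $\mult_YX$ is the multiplicity of $X$ at a general point of $Y$. Thus $\nu(X)\geq\dim X+1$, with equality if $X$ has only finitely many singular points.

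\begin{Main}[Theorem~\ref{toric}, Corollary~\ref{simplicial}, Theorem~\ref{general}]
The inequality
$$
\reg R\leq\deg R-\codim R
$$
holds in each of the following cases.
\begin{enumerate}
\item $K$ is any field, $R=K[B]$ with $B$ very ample, and $\codim R\geq\dim R$.
\item $K$ is any field, and $R=K[B]$ with $B$ very ample and simplicial.
\item $K$ is algebraically closed of characteristic zero, $R$ is as in Conjecture~\ref{eg}, $R$ has a finite birational graded extension $\bR$ which is Cohen-Macaulay with $\dim\bR/R\leq1$, and $\codim R\geq\nu(\Proj R)$.
\end{enumerate}
\end{Main}

Here $\dim R=\dim\Proj R+1$. The bound is attained in every dimension (Example~\ref{sharp}). An extension as in (3) exists for every curve, so (3) can be viewed as a higher-dimensional form of the theorem of Gruson, Lazarsfeld, and Peskine. It applies, for instance, to every embedding of a Fano manifold in which the codimension exceeds the dimension. We do not settle the conjecture for all toric rings. In smaller codimension we obtain it only up to an explicit error term, and our hypotheses exclude most semigroups with infinitely many holes.

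The proof bounds the regularity of $Q=\bR/R$ by means of the Buchsbaum-Rim complex. The use of such complexes when their homology has small support goes back to \cite{GLP}, and Chardin, Fall, and Nagel \cite{CFN} developed it for modules of dimension at most one. Their estimate depends on the largest degrees of relations, which is too weak for our purpose. We refine it so that each degree $k$ contributes only a dimension attached to the relations of degree at most $k$. A uniform position argument in the manner of Castelnuovo and Harris then compares this contribution with the $k$-th entry of the $h$-vector of $\bR$.

Section~\ref{basics} fixes notation and collects the facts on uniform position. The bound for modules is proved in Section~\ref{modules}. Section~\ref{sgeneral} treats arbitrary varieties and Section~\ref{storic} treats semigroup rings.

\section{Basics}\label{basics}

Until the end of Section~\ref{sgeneral} the field $K$ is algebraically closed of characteristic zero. Let $R=S/I$ be as in Conjecture~\ref{eg}, and set
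$$
V:=S_1,\quad X:=\Proj R\subseteq\PP^{n-1},\quad d:=\dim R,\quad c:=n-d,\quad e:=\deg R.
$$
We assume $d\geq2$ and $c\geq1$. Let $\bR$ be a graded Cohen-Macaulay domain which is finite over $R$ and has the same quotient field, and let $Q:=\bR/R$. Write the Hilbert series of $\bR$ as $h(t)/(1-t)^d$, where $h(t)=h_0+\ldots+h_st^s$ and $h_s\neq0$. Then $h_0=1$, $h(1)=e$, and $\reg\bR=s$. For $k\geq1$ put
$$
\mu_k:=\dim\bR_k/V\bR_{k-1}=\dim Q_k/VQ_{k-1},\qquad\gamma_k:=h_k-\mu_k.
$$
Since $\gamma_1=c$, we have
\begin{equation}\label{delta}
e-c=1+\mu_1+\sum_{k=2}^s(\mu_k+\gamma_k).
\end{equation}
The element $1$ is a minimal generator of the $S$-module $\bR$. Hence $\Tor_1^S(\bR,K)\to\Tor_1^S(Q,K)$ is surjective. So $Q$ has generators in degrees $1,\ldots,s$ and relations in degrees at most $s+1$. Moreover,
\begin{equation}\label{regRQ}
\reg R\leq\max\{s,\reg Q+1\}.
\end{equation}

Let $\Lambda\subset V$ be a subspace of dimension $d-1$ which cuts $X$ in a finite scheme $Z$, and let $E:=\bR/\Lambda\bR$. This ring is Cohen-Macaulay of dimension $1$. Therefore $h_k=\dim E_k-\dim E_{k-1}$ and
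\begin{equation}\label{gamma}
\gamma_k=\dim VE_{k-1}-\dim E_{k-1}.
\end{equation}
If $Z$ avoids the support of $Q$, then $E_k$ embeds into the $e$-dimensional space $H^0(\OO_Z(k))$. For a finite reduced set $\Gamma$ we identify each $H^0(\OO_\Gamma(k))$ with $K^\Gamma$ by choosing coordinate vectors for the points.

We shall use three standard results.

\begin{thm}\label{known}
\leavevmode
\begin{enumerate}
\item \emph{(Uniform position, \cite[Chapter~III, \S1]{ACGH})} For general $\Lambda$ the scheme $Z$ consists of $e\geq c+1$ reduced points, any $c+1$ of which are linearly independent. For each $i\leq e$, the variety of all $(\Lambda,z_1,\ldots,z_i)$, with $\Lambda$ general and $z_1,\ldots,z_i\in Z$ distinct, is irreducible.
\item \emph{(Hopf's lemma)} If $P,P'$ are nonzero finite-dimensional $K$-subspaces of a field containing $K$, then $\dim PP'\geq\dim P+\dim P'-1$.
\item \emph{(Green's vanishing theorem, see \cite[Theorem~7.1]{E2})} If $N$ is a finitely generated graded torsion-free $R$-module whose lowest nonzero component is $N_a$, then $\Tor_i^S(N,K)_{a+i}=0$ for $i\geq\dim N_a$.
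\end{enumerate}
\end{thm}

By (1), for general $\Lambda$, a constructible function of $(\Lambda,z_1,\ldots,z_i)$ takes the same value on all $i$-tuples of distinct points of $Z$. The next lemma is Castelnuovo's growth estimate, with blocks of points in place of points.

\begin{lem}\label{block}
Let $\Gamma$ be a disjoint union of blocks $\Gamma_1,\ldots,\Gamma_N$, each with $m$ elements. Let $1\leq b\leq N$, and let $U,W\subseteq K^\Gamma$ be subspaces with the following properties.
\begin{enumerate}[(i)]
\item The dimension of the restriction of $U$ to a union of $i$ blocks depends only on $i$, and it equals $m$ for $i=1$.
\item For any $b$ distinct blocks, some element of $W$ vanishes on the first $b-1$ of them and has no zero on the last.
\end{enumerate}
Then $WU=K^\Gamma$ or $\dim WU\geq\dim U+b-1$.
\end{lem}
\begin{proof}
Take the elements of $U$ vanishing on $i-1$ blocks, and let $\Delta_i$ be the dimension of their restriction to one further block. By (i) this depends only on $i$. We have $m=\Delta_1\geq\ldots\geq\Delta_N$ and $\dim U=\sum\Delta_i$.

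Now restrict to $\Gamma_i$ the elements of $WU$ vanishing on $\Gamma_1,\ldots,\Gamma_{i-1}$. By (ii) the resulting space has dimension $m$ if $i<b$, and dimension at least $\Delta_{i-b+1}$ if $i\geq b$. Hence
$$
\dim WU\geq(b-1)m+\Delta_1+\ldots+\Delta_{N-b+1}.
$$
If $\Delta_{N-b+1}=m$, the right side equals $Nm$. Otherwise each of the last $b-1$ numbers $\Delta_i$ is at most $m-1$, and the right side is at least $\dim U+b-1$.
\end{proof}

\begin{lem}\label{growth}
Let $1\leq k\leq s$. Then $\gamma_k\geq c$, unless $k=s$ and $\mu_s=0$. In all cases $\gamma_k\geq1$.
\end{lem}
\begin{proof}
Choose $\Lambda$ general, and apply Lemma~\ref{block} with $\Gamma=Z$, $m=1$, $b=c+1$, $U=E_{k-1}$, and $W$ the image of $V$. By (\ref{gamma}) we get $\gamma_k\geq c$ or $VE_{k-1}=K^Z$. In the second case $k=s$, $\mu_s=0$, and $\gamma_s=h_s\geq1$.
\end{proof}

In particular $s-1\leq(e-2)/c$. Note that no assumption on $\dim Q$ has been made so far.

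\section{Modules of dimension at most one}\label{modules}

In this section $Q$ may be any finitely generated graded $S$-module with generators in degrees $1,\ldots,s$ and relations in degrees at most $s+1$. As before $\mu_k=\dim Q_k/VQ_{k-1}$.

\begin{defi}
For $p\in\PP^{n-1}$ let $W_p\subset V$ be the space of linear forms vanishing at $p$, and set
$$
r_k(p):=\dim VQ_{k-1}/W_pQ_{k-1}.
$$
For a closed irreducible $Y\subseteq\PP^{n-1}$ let $r_k(Y)$ be the value of $r_k$ at a general point of $Y$. We call $Y$ \emph{$k$-relevant} if $\dim Y\geq1$ and $r_k(Y)\geq1$. Let $D_k$ be the maximum of $\dim Y+r_k(Y)-1$ over all $k$-relevant $Y$, and let $D_k:=0$ if there is none.
\end{defi}

\begin{rem}\label{trunc}
In a minimal presentation of $Q$, the relations of degree at most $k$ involve only generators of degree less than $k$. Let $M^{(k)}$ be the module given by these generators and relations. Then $M^{(k)}_j=Q_j$ for $j<k$, and $M^{(k)}_k=VQ_{k-1}$.

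The quotient $M^{(k)}/W_pM^{(k)}$ is a graded module over a polynomial ring in one variable. Its generators and its torsion lie in degrees less than $k$, so its rank equals its dimension in degree $k$. Thus $r_k(p)$ is the dimension of the fibre at $p$ of the sheaf associated with $M^{(k)}$. In particular $r_k$ is upper semicontinuous.
\end{rem}

\begin{thm}\label{module}
If $n\geq4$ and $\dim Q\leq1$, then
$$
\reg Q\leq s-1+\sum_{k=1}^s\mu_k+\sum_{k=2}^sD_k.
$$
\end{thm}
\begin{proof}
We may assume $Q\neq0$. For a finite complex $L$ of graded free $S$-modules there is a spectral sequence
\begin{equation}\label{ss}
H^b_{S_+}(H_l(L))\ \Longrightarrow\ H_{n+l-b}\bigl(H^n_{S_+}(L)\bigr).
\end{equation}

We build up a minimal presentation of $Q$ by adding one generator or one relation at a time. Suppose that at some stage the generators are $t_1,\ldots,t_g$. Regard $t_j$ as a variable of bidegree $(\deg t_j,1)$, and give $x_i$ the bidegree $(1,0)$. A relation of degree $a$ is then a form of bidegree $(a,1)$ in $S[t_1,\ldots,t_g]$. Let $L$ be the Koszul complex of the current relations with coefficients in the module of inverse polynomials
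$$
H^g_{(t_1,\ldots,t_g)}(S[t_1,\ldots,t_g])=(t_1\cdots t_g)^{-1}S[t_1^{-1},\ldots,t_g^{-1}].
$$
The part $L^{(q)}$ of second degree $q$ is a finite complex of finitely generated graded free $S$-modules. Put
$$
\mathcal H^i:=H_{g+n-1-i}\bigl(H^n_{S_+}(L)\bigr).
$$
We say that the current stage has property $P(k,\kappa)$ if
$$
\mathcal H^i_{(u,q)}\neq0\quad\text{and}\quad i+q\geq1\qquad\text{imply}\qquad u-kq+i\leq\kappa.
$$
The empty presentation has property $P(1,-1)$, because only $i=n-1$, $q=0$, and $u\leq-n$ occur.

\smallskip
\emph{Step 1. Adding a generator of degree $k$ turns $P(k,\kappa)$ into $P(k,\kappa+1)$.}
The old relations do not involve the new variable. Hence the new $\mathcal H^i_{(u,q)}$ is the direct sum over $j\geq1$ of the old spaces $\mathcal H^{i-1}_{(u+jk,q+j)}$. Since $(i-1)+(q+j)\geq i+q$, the old property applies to each summand. It gives $u-kq+i-1\leq\kappa$.

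\smallskip
\emph{Step 2. Adding a relation of degree $k+1$ preserves $P(k,\kappa)$.}
The long exact sequence of Koszul homology places the new $\mathcal H^i_{(u,q)}$ between the old spaces $\mathcal H^i_{(u,q)}$ and $\mathcal H^{i+1}_{(u-k-1,q-1)}$. These two triples of indices give the same value of $i+q$ and the same value of $u-kq+i$.

\smallskip
\emph{Step 3. If the current stage presents $M^{(k)}$, then $P(k-1,\kappa)$ implies $P(k,\kappa+D_k)$.}
Suppose that $\mathcal H^i_{(u,q)}\neq0$ and $i+q\geq1$. It suffices to show $-q\leq D_k$, so we may assume $q<0$. By (\ref{ss}) there is a $b$ such that
$$
H^b_{S_+}(H_l(L^{(q)}))\neq0\quad\text{for }l=g-1-i+b.
$$
Hence the support of $H_l(L^{(q)})$ contains a homogeneous prime $\mathfrak p$ with $\dim S/\mathfrak p\geq b$. Let $r$ be the minimal number of generators of $M^{(k)}_{\mathfrak p}$. After a change of bases over $S_{\mathfrak p}$, the presentation is the direct sum of an identity matrix of size $g-r$ and a presentation with $r$ generators.

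The Koszul complex of a variable $t$ on $t^{-1}K[t^{-1}]$ has one-dimensional homology, located in homological degree $1$ and second degree $0$. Thus $H_l(L^{(q)})_{\mathfrak p}$ is the homology in position $l':=l-g+r$ of the corresponding complex for the smaller presentation. The term in that position consists of inverse polynomials of degree $q-l'$ in $r$ variables. As it is nonzero, we get
$$
l'\geq0\qquad\text{and}\qquad q-l'\leq-r.
$$
We also get $r\geq1$, because $r=0$ would force $q=l'\geq0$. Since $l'=b+r-1-i$, the two inequalities read
$$
i\leq b+r-1\qquad\text{and}\qquad b\geq i+q+1\geq2.
$$
So $\mathfrak p$ defines a variety $Y$ with $\dim Y\geq b-1\geq1$, and $r_k(Y)=r$ by Remark~\ref{trunc}. This variety is $k$-relevant, and
$$
-q\leq i-1\leq(b-1)+r-1\leq D_k.
$$

\smallskip
We now add the generators of degree $1$ and the relations of degree $2$, and apply Step 3 with $k=2$. Then we add the generators of degree $2$ and the relations of degree $3$, and continue in this way. The full presentation has property $P(s,\kappa)$ with $\kappa=-1+\sum\mu_k+\sum D_k$.

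Let $\mathcal C$ be the Buchsbaum-Rim complex of the full presentation \cite[Appendix~A2.6]{E1}. It satisfies $H_0(\mathcal C)=Q$, and all its homology is supported on the support of $Q$. For $l\geq2$ we have $\mathcal C_l=L^{(1)}_{g+l-1}$, and the differentials between these terms are those of $L^{(1)}$. In the spectral sequence (\ref{ss}) for $\mathcal C$ only $b=0,1$ occur, so it degenerates. For $j=0,1$ the module $H^j_{S_+}(Q)$ is therefore a subquotient of $H_{n-j}(H^n_{S_+}(\mathcal C))$. Because $n-j\geq3$, the latter equals $\bigoplus_u\mathcal H^j_{(u,1)}$. Hence $H^j_{S_+}(Q)_u\neq0$ implies $u+j\leq s+\kappa$.
\end{proof}

\section{The general case}\label{sgeneral}

We return to $Q=\bR/R$, and from now on we assume $d\geq3$, $c\geq2$, and $\dim Q\leq1$.

\begin{prop}\label{criterion}
Let $\beta\geq0$. Suppose that $\dim Y+r_k(Y)\leq\gamma_k+\beta$ for all $k=2,\ldots,s$ and all $k$-relevant $Y$. Then
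$$
\reg R\leq e-c+\beta(s-1).
$$
\end{prop}
\begin{proof}
Since $\gamma_k\geq1$, we have $D_k+1\leq\gamma_k+\beta$ whether or not a $k$-relevant variety exists. By (\ref{regRQ}) and Theorem~\ref{module},
$$
\reg R\leq1+\mu_1+\sum_{k=2}^s(\mu_k+D_k+1).
$$
Now compare with (\ref{delta}).
\end{proof}

Fix $k$ with $2\leq k\leq s$. We first deal with relevant varieties of large dimension.

\begin{lem}\label{large}
If $Y$ is $k$-relevant and $\dim Y\geq d$, then $\dim Y+r_k(Y)\leq\gamma_k+d-c$.
\end{lem}
\begin{proof}
Put $r:=r_k(Y)$ and $\lambda:=\dim Y-d+1\geq1$. Let $Y^\circ\subseteq Y$ be the open set on which $r_k=r$. Choose $\Lambda$ general. By Bertini's theorem it cuts $Y$ in an irreducible variety of dimension $\lambda$ which meets $Y^\circ$. Let $\mathfrak p$ be the ideal of this variety, $F$ the quotient field of $S/\mathfrak p$, and $N:=M^{(k)}\otimes_SF$. Then $\dim_FN=r$.

Since $\Lambda\subseteq\mathfrak p$, the natural maps from $\bR_{k-1}$ and $V\bR_{k-1}$ to $M^{(k)}$ induce $K$-linear maps
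$$
\varphi:E_{k-1}\to N,\qquad\psi:VE_{k-1}\to N,\qquad\text{with }\psi(vu)=v\varphi(u).
$$
Let $U$ be the kernel and $P$ the image of $\varphi$. The space $P$ spans $N$ over $F$, because $M^{(k)}$ is generated in degrees less than $k$.

Choose a full flag of $F$-subspaces of $N$ spanned by elements of $P$. It induces a filtration of $P$ with $r$ nonzero quotients, each contained in a line over $F$. The image of $V$ in $F$ has dimension at least $\lambda+1$. Applying Hopf's lemma to each quotient gives
$$
\dim VP\geq\dim P+r\lambda.
$$

The space $U\subseteq K^Z$ contains the image of $R_{k-1}$, so its restriction to each point is nonzero. It depends constructibly on $\Lambda$: it consists of the elements vanishing in the fibres of $M^{(k)}$ at all zeros of $\Lambda$ in $Y^\circ$. By uniform position, $U$ satisfies condition (i) of Lemma~\ref{block} with $m=1$. We have $VU\subseteq\ker\psi$ and $\psi\neq0$, so $VU\neq K^Z$. Hence $\dim VU\geq\dim U+c$.

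Adding the two estimates and using (\ref{gamma}), we obtain
$$
\gamma_k\geq c+r\lambda\geq c+r+\lambda-1=\dim Y+r+c-d.\qedhere
$$
\end{proof}

A variety of smaller dimension may miss a general linear section. We therefore use sections through a given point. We set $\mult_pX:=0$ for $p\notin X$.

\begin{lem}\label{point}
Let $p\in\PP^{n-1}$ lie outside the support of $Q$, and suppose that $r_k(p)\geq1$. Then
$$
\gamma_k\geq r_k(p)+c-\max\{1,\mult_pX\}.
$$
\end{lem}
\begin{proof}
We first show that $\gamma_k\geq c$. If not, then $k=s$, $\mu_s=0$, and $h_s\leq c-1$ by Lemma~\ref{growth}. The module $\omega:=\Ext^c_S(\bR,S)$ is torsion-free over $R$. Its lowest component has degree $-s-c$ and dimension $h_s$. By Green's theorem $\Tor^S_{c-1}(\omega,K)_{-s-1}=0$, and by duality $\Tor^S_1(\bR,K)_{s+1}=0$. Thus $M^{(s)}=Q$. This gives $r_k(p)=0$, a contradiction.

Put $W:=W_p$, $r:=r_k(p)$, and $\varepsilon:=\mult_pX$, and fix $x\in V\setminus W$. Let $\Lambda$ be spanned by general elements $\ell_1,\ldots,\ell_{d-2},w$ of $W$. The scheme $Z$ is finite and avoids the support of $Q$. If $p\in X$, then $\OO_{X,p}$ is Cohen-Macaulay and $\Lambda$ generates a minimal reduction of its maximal ideal. So $Z$ is the disjoint union of a scheme of length $\varepsilon$ supported at $p$ and a reduced set $\Gamma$ of $e-\varepsilon$ points.

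Set $P:=WE_{k-1}+Kx^k$. Since $R_k=WR_{k-1}+Kx^k$, we have $r=\dim VE_{k-1}-\dim P$. By (\ref{gamma}) the assertion is equivalent to
\begin{equation}\label{goal}
\dim P\geq\dim E_{k-1}+c-\max\{1,\varepsilon\}.
\end{equation}
Let $U$ be the restriction of $E_{k-1}$ to $\Gamma$. If $p\in X$, then $x^k$ is nonzero at $p$ while $WE_{k-1}$ vanishes there. Therefore
\begin{equation}\label{restrict}
\dim U\geq\dim E_{k-1}-\varepsilon,\qquad\dim P\geq\dim WU+\min\{1,\varepsilon\}.
\end{equation}

Suppose that $WU=K^\Gamma$, which includes the possibility $\Gamma=\emptyset$. Then $r\leq e-\dim P\leq\varepsilon$, and the assertion follows from $\gamma_k\geq c$.

From now on let $WU\neq K^\Gamma$. Then $\Gamma\neq\emptyset$, so the projection of $X$ from $p$ is generically finite, say of degree $m$. Its image is nondegenerate of codimension $c-1\geq1$. The set $\Gamma$ is the union of the fibres over a general linear section of this image, and each of these fibres has $m$ points.

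\smallskip
\emph{Case 1: $k\geq m$.}
Forms of degree $k-1$ take arbitrary values on $m$ points. By uniform position for the image of the projection, Lemma~\ref{block} applies with the fibres as blocks and with $b=c$. Hence $\dim WU\geq\dim U+c-1$. Together with (\ref{restrict}) this gives (\ref{goal}).

\smallskip
\emph{Case 2: $k<m$.}
Let $C$ be the curve cut out on $X$ by $\ell_1,\ldots,\ell_{d-2}$. Since $d\geq3$, it avoids the support of $Q$. Thus $C$ is Cohen-Macaulay, and it is integral by Bertini's theorem. The ring $E':=\bR/(\ell_1,\ldots,\ell_{d-2})$ embeds into $\bigoplus_jH^0(\OO_C(j))$.

Let $C'$ be the normalization of the projection of $C$ from $p$, and let $H$ be the pull-back of $\OO(1)$ to $C'$. The ruled surface $\rho:\Sigma=\PP(\OO\oplus H)\to C'$ maps birationally onto the cone over $C$ with vertex $p$. The summand $\OO$ corresponds to $x$, and the elements of $W$ become sections of $H$. Let $\widetilde C\subset\Sigma$ be the strict transform of $C$, and write $\OO(\widetilde C)=\OO_\Sigma(m)\otimes\rho^*N$. Intersecting with the section that is contracted to $p$ shows $\deg N\geq0$.

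For $j<m$ we have $\rho_*\OO_\Sigma(j-m)=0$ and $R^1\rho_*\OO_\Sigma(j-m)=\bigoplus_{i=1}^{m-j-1}H^{-i}$. So $H^0$ and $H^1$ of $\OO_\Sigma(j)(-\widetilde C)$ vanish, and
$$
E'_j\subseteq H^0(\OO_{\widetilde C}(j))=\bigoplus_{i=0}^jx^iH^0(C',H^{j-i})\qquad\text{for }0\leq j<m.
$$

Choose $w'\in W$ without zeros on $\Gamma$, and use this decomposition for $j=k-1$ and $j=k$. For an element of $wE'_{k-1}+w'E'_{k-1}$, the coefficient of $x^k$ is zero and the coefficient of $x^{k-1}$ lies in $Kw+Kw'$. On the other hand, the image of $x^{k-1}V$ in $E'_k$ has dimension $c+2$. Passing to $E=E'/wE'$, we get
$$
\dim P\geq\dim w'E_{k-1}+c\geq\dim U+c\geq\dim E_{k-1}+c-\varepsilon.
$$
This proves (\ref{goal}).
\end{proof}

\begin{thm}\label{general}
Let $K$ be algebraically closed of characteristic zero, and let $R$ be as in Conjecture~\ref{eg}, with $X=\Proj R$ of positive dimension and codimension. Suppose that $R$ has a finite birational graded extension $\bR$ which is Cohen-Macaulay with $\dim\bR/R\leq1$. Then
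$$
\reg R\leq\deg R-\codim R+\max\{0,\nu(X)-\codim R\}\cdot(\reg\bR-1).
$$
\end{thm}
\begin{proof}
We have $\reg\bR\geq1$. The case $c=1$ is clear and the case $d=2$ follows from \cite{GLP}, so let $c\geq2$ and $d\geq3$. Let $Y$ be $k$-relevant. By Proposition~\ref{criterion} it is enough to show
$$
\dim Y+r_k(Y)\leq\gamma_k+\nu(X)-c.
$$
Recall that $\nu(X)\geq d$. If $\dim Y\geq d$, we use Lemma~\ref{large}. Otherwise we apply Lemma~\ref{point} to a general point $p$ of $Y$, which lies outside the finite support of $Q$. The number $\dim Y+\max\{1,\mult_pX\}$ is at most $d$ if $Y\not\subseteq X$, and at most $\nu(X)$ if $Y\subseteq X$.
\end{proof}

\begin{cor}
Let $K$ be algebraically closed of characteristic zero, and let $X=\Proj R$ have finitely many singular points. Suppose that the normalization of $R$ is Cohen-Macaulay and that $\codim X>\dim X$. Then $\reg R\leq\deg R-\codim R$.
\end{cor}

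For normal $X$, the hypothesis on the normalization means that $H^i(\OO_X(j))=0$ for $0<i<\dim X$ and all $j$. By Kodaira vanishing this holds for every embedding of a Fano manifold. It also holds for every embedding of a manifold with trivial canonical bundle and $H^i(\OO_X)=0$ for $0<i<\dim X$. The linear system need not be complete.

\section{The very ample case}\label{storic}

For semigroup rings we can remove the dependence on the singularities, by using the torus action to move to a coordinate point. Let $B$ be very ample with at least one hole, and let $R=\mathbb C[B]$ satisfy $d\geq3$ and $c\geq2$. The ring $\bR=\mathbb C[\bB]$ is Cohen-Macaulay by Hochster's theorem \cite{Ho}, and the holes form a basis of $Q$.

\begin{lem}\label{vertex}
Let $p$ be the coordinate point of $\PP^{n-1}$ belonging to $v\in\hilb(B)$. If $r_k(p)\geq1$, then
$$
\gamma_k\geq r_k(p)+c-1.
$$
\end{lem}
\begin{proof}
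Let $B'$ be generated by $\hilb(B)\setminus\{v\}$. Write $C,G$ for the cone and the group of $B$, and $C',G'$ for those of $B'$.

\smallskip
\emph{Step 1. Every hole $b$ lies in $C'$.}
Since there are finitely many holes, there is a least $j\geq1$ with $b+jv\in B$. By minimality $b+jv\in B'$. We also have $b-\lambda v\in C'$ for some real $\lambda\geq0$. By convexity $b\in C'$.

As a hole exists, this also shows that $v$ lies in the linear span of $B'$. So $\mathbb C[B']$ has dimension $d$ and codimension $c-1\geq1$. The group $G/G'$ is generated by $v$ and has finite order, say $m$.

\smallskip
\emph{Step 2. The set $\bB$ is the disjoint union of the sets $jv+(C\cap G')$ for $0\leq j<m$.}
We may assume $m\geq2$. Let $\sigma:G\to\ZZ$ be the primitive support form of a facet of $C$ not containing $v$. The lattice points of large degree in this facet generate $\ker\sigma$. They belong to $B$, hence to $B'$. Thus $\ker\sigma\subseteq G'$, and so $G'=\sigma^{-1}(m\ZZ)$.

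The cone $C$ contains lattice points of arbitrarily large degree with $\sigma=1$. Therefore some element of $\hilb(B)$ has $\sigma=1$, and this element can only be $v$. Now let $b\in\bB$ with $b\equiv jv$ modulo $G'$ and $0\leq j<m$. Then $\sigma(b)\equiv j$ modulo $m$, so $\sigma(b-jv)\geq0$. For a facet containing $v$ the same inequality is trivial. Hence $b-jv\in C$.

\smallskip
Let $h'(t)$ and $\mu'_l$ be the invariants of Section~\ref{basics} for the extension $\mathbb C[B']\subseteq\mathbb C[C'\cap G']$. The larger ring is again Cohen-Macaulay.

\smallskip
\emph{Step 3. We have $h_k\geq\sum_{j=0}^{m-1}h'_{k-j}$.}
This is a variant of Stanley's monotonicity theorem \cite{Sta}. Triangulate $C'$ using elements of $\hilb(B')$. Extend the triangulation to $C$ by joining $v$ to the faces visible from it. Fix a generic $\xi$ in the interior of $C'$, and assign each $b\in C$ to the maximal cone which contains $b+\epsilon\xi$ for all small $\epsilon>0$.

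This writes $C\setminus C'$ as a disjoint union of half-open simplicial cones. Each of them is spanned by $mv\in G'$ and by $d-1$ elements of $\hilb(B')$. So the Hilbert series of $(C\setminus C')\cap G'$ has the form
$$
\frac{g(t)}{(1-t)^{d-1}(1-t^m)},
$$
where $g$ has nonnegative coefficients. By Step 2,
$$
h(t)=(1+t+\ldots+t^{m-1})h'(t)+g(t).
$$

\smallskip
\emph{Step 4. Counting.}
The number $\mu_k+r_k(p)=\dim Q_k/W_pQ_{k-1}$ counts the holes $b$ of degree $k$ such that $b-a\notin\bB$ for all $a\in\hilb(B')$. Write such a hole as $b=jv+b_0$ according to Step 2. Then $b_0$ is again a hole, so it has positive degree, and $b_0\in C'\cap G'$ by Step 1. Moreover $b_0-a\notin C'\cap G'$ for all $a\in\hilb(B')$. Thus $b_0$ is a minimal generator of $\mathbb C[C'\cap G']$ as a $\mathbb C[B']$-module. It follows that
$$
1\leq\mu_k+r_k(p)\leq\sum_{0\leq j<\min\{m,k\}}\mu'_{k-j}.
$$
At least one summand is positive. By Lemma~\ref{growth} for $B'$, every positive $\mu'_l$ satisfies $\mu'_l\leq h'_l-(c-1)$. Step 3 now gives $\mu_k+r_k(p)\leq h_k-(c-1)$.
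\end{proof}

\begin{thm}\label{toric}
Let $K$ be any field and let $B$ be a very ample homogeneous affine semigroup. Put $d=\dim K[B]$ and $c=\codim K[B]$, and assume $c\geq1$. Then
$$
\reg K[B]\leq\deg K[B]-c+\max\{0,d-c\}\cdot(\reg K[\bB]-1).
$$
In particular, the Eisenbud-Goto bound holds if $c\geq d$.
\end{thm}
\begin{proof}
The number $s=\reg K[\bB]\geq1$ is determined by the Hilbert series of $\bB$. Since $Q$ has finite length, $\reg K[B]$ is the maximum of $s$ and of the numbers $\deg b+1$, where $b$ runs over the holes. So no term depends on $K$, and we may take $K=\mathbb C$. The Eisenbud-Goto bound is known if there is no hole \cite{EG}, if $d=2$ \cite{GLP}, and if $c=1$. We exclude these cases.

Let $Y$ be $k$-relevant and put $r:=r_k(Y)$. By Proposition~\ref{criterion} it suffices to prove $\dim Y+r\leq\gamma_k+d-c$. For $\dim Y\geq d$ this is Lemma~\ref{large}, so let $\dim Y\leq d-1$.

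The set $\{p\mid r_k(p)\geq r\}$ is nonempty and closed. It is stable under the torus with character group $G(B)$, because $Q$ is $G(B)$-graded. Hence it contains a fixed point $p$. The variables have distinct weights, so $p$ is a coordinate point. Lemma~\ref{vertex} gives
$$
\dim Y+r\leq(d-1)+r_k(p)\leq\gamma_k+d-c.\qedhere
$$
\end{proof}

\begin{rem}
Let $P$ be a very ample lattice polytope of dimension $D$, with $n\geq2D+2$ lattice points and normalized volume $e$. Theorem~\ref{toric} implies that for $k\geq e-n+D+1$ every lattice point of $kP$ is a sum of $k$ lattice points of $P$. When $c<d$, the error term in the theorem is at most $(d-c)(d-2)$, since $\reg K[\bB]\leq d-1$.
\end{rem}

\begin{cor}\label{simplicial}
If $B$ is very ample and simplicial, then $\reg K[B]\leq\deg K[B]-\codim K[B]$.
\end{cor}
\begin{proof}
We may assume that $B$ has a hole. By Theorem~\ref{toric} it is then enough to show $c\geq d$. Write $\hilb(B)=\{e_1,\ldots,e_d,a_1,\ldots,a_c\}$, where $e_1,\ldots,e_d$ span $C(B)$. Let $b=\sum\lambda_ie_i$ be a hole of least degree. Then $0\leq\lambda_i<1$ for all $i$.

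Let $q_i\geq1$ be minimal with $b_i:=b+q_ie_i\in B$. We have $b_i-e_i\notin B$, and $b_i-e_j\notin C(B)$ for $j\neq i$. So each $b_i$ is a sum of elements of $\{a_1,\ldots,a_c\}$. With respect to $e_1,\ldots,e_d$, the determinant of $b_1,\ldots,b_d$ is
$$
q_1\cdots q_d\Bigl(1+\sum\lambda_i/q_i\Bigr)>0.
$$
Hence $a_1,\ldots,a_c$ span a space of dimension $d$.
\end{proof}

\begin{ex}\label{sharp}
Let $d\geq2$ and $N\geq4$, and let $u_1,\ldots,u_{d-1}$ be the unit vectors of $\ZZ^{d-1}$. Let $B\subset\ZZ\times\ZZ^{d-1}$ be generated by
$$
(0,u_1),\ (1,u_1),\ (N-1,u_1),\ (N,u_1)\qquad\text{and}\qquad(0,u_i),\ (1,u_i)\quad(2\leq i\leq d-1).
$$
Then $c=d$, and $K[\bB]$ is the coordinate ring of a rational normal scroll of degree $N+d-2$.

For $k_1\geq1$ the $k_1$-fold sumset of $\{0,1,N-1,N\}$ is the union of the integer intervals $[iN-i,iN+k_1-i]$ for $0\leq i\leq k_1$. Its gaps have length $N-2-k_1$ when this number is positive. Each further summand $\{0,1\}$ shortens them by one. So holes occur exactly in the degrees $1,\ldots,N-3$, and
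$$
\reg K[B]=N-2=\deg K[B]-\codim K[B].
$$
The variety $\Proj K[B]$ is isomorphic to the smooth scroll. Thus Theorems~\ref{general} and~\ref{toric} are both sharp in every dimension.
\end{ex}

\end{document}
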